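# The complexity of approximating the permanent without zero entries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the complexity of approximating the permanent of matrices whose entries come from a fixed finite set $S$. For non-negative entries there is a fully polynomial randomised approximation scheme, whereas for $S=\{-1,0,1\}$ the problem is #P-hard. The known hardness proofs assemble sparse gadgets, so they depend on the entry $0$. To our knowledge, no hardness of approximation was known for any fixed set that omits $0$, including $S=\{-1,1\}$.

Our main result is that approximating the norm or the argument of the permanent is #P-hard whenever $S$ contains two algebraic numbers that form an obtuse angle at the origin. This completes the classification for all finite sets of real algebraic numbers, and for all finite sets of algebraic numbers whose convex hull contains $0$. For matrices with entries $\pm1$ we further show that testing whether the permanent vanishes is $\mathsf{C_=P}$-complete, testing whether it is positive is $\mathsf{PP}$-complete, and approximating it within a factor $2^{n^{1-\varepsilon}}$ is #P-hard.

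## 1 Introduction

The permanent of an $n\times n$ matrix $B$ is
$$\operatorname{per}B=\sum_{\pi\in S_n}\prod_{i=1}^n B_{i,\pi(i)} .$$
It is the partition function of perfect matchings in a weighted bipartite graph, and for complex $B$ it describes the amplitudes of linear-optical circuits [2]. Valiant [20] showed that computing it is #P-hard for matrices with entries $0$ and $1$. In this paper we ask how the complexity of *approximating* it depends on the set $S$ of allowed entries.

On the algorithmic side, Jerrum, Sinclair and Vigoda [17] gave a fully polynomial randomised approximation scheme (FPRAS) for non-negative matrices. Barvinok [3] gave deterministic quasi-polynomial algorithms for complex matrices whose entries lie in a disc $|1-b|\le\eta$ with $\eta<1/2$, or in a sufficiently thin neighbourhood of an interval $[\delta,1]$ with $\delta>0$.

On the hardness side, Aaronson and Arkhipov [2] showed that approximating the norm of the permanent of a real matrix is #P-hard, and Aaronson [1] showed the same for the sign of the permanent of an integer matrix. Standard gadgets transfer these results to $S=\{-1,0,1\}$. Grier and Schaeffer [16] extended them to real orthogonal matrices.

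These reductions use zero entries to keep their gadgets apart. If the entries may grow with the input, then zeros can be replaced by exponentially small numbers. If $S$ is fixed and $0\notin S$, this is impossible, and every permutation contributes to the permanent. Even a direct sum of two matrices is no longer a legal instance. Polynomial interpolation, the usual way to simulate a missing weight, does not preserve approximations.

Matrices without zeros are nevertheless the ones that matter in several applications. Barvinok's algorithms above concern such matrices. So does the sampling proposal of Fefferman and Umans [10], whose output probabilities can be taken to be squared permanents of matrices of roots of unity. Any average-case hardness of approximation for random $\pm1$ matrices would in particular imply worst-case hardness for $\pm1$ matrices, and we are not aware of an earlier proof of the latter.

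### 1.1 Our main results

Let $S$ be a finite set of algebraic numbers, and let $K>1$ and $\rho>0$ be constants. We consider the following problems.

**Name:** Factor-$K$-NormPerm$(S)$.
**Instance:** A square matrix $B$ with entries in $S$.
**Output:** A rational $\hat N$ such that $\hat N/K\le|\operatorname{per}B|\le K\hat N$. Any rational is allowed when $\operatorname{per}B=0$.

**Name:** Distance-$\rho$-ArgPerm$(S)$.
**Instance:** A square matrix $B$ with entries in $S$.
**Output:** A rational within distance $\rho$ of some argument of $\operatorname{per}B$. Any rational is allowed when $\operatorname{per}B=0$.

For real $S$, we write SignPerm$(S)$ for the problem of finding the sign of $\operatorname{per}B$, again with any answer allowed when the permanent is zero. All #P-hardness results are under deterministic polynomial-time Turing reductions.

Our main result shows that two entries are enough for hardness.

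**Theorem 1.** *Let $S$ be a finite set of algebraic numbers containing non-zero $a,b$ with $\operatorname{Re}(b/a)<0$. Let $K>1$ and $0<\rho<\pi/4$. Then Factor-$K$-NormPerm$(S)$ and Distance-$\rho$-ArgPerm$(S)$ are #P-hard.*

For example, the theorem applies to the set of $k$-th roots of unity for every $k\ge2$. For $S=\{1,z\}$, the permanent is the *hit polynomial* of rook theory [18], which counts permutations by the number of their entries in a prescribed set of positions. Theorem 1 says that the hit polynomial is hard to approximate at every algebraic point of the open left half-plane. Some condition on $a$ and $b$ is needed, since Barvinok's algorithm applies when $b/a$ is close to $1$.

Our second result is the complete classification for real entries.

**Theorem 2.** *Let $S$ be a finite set of real algebraic numbers and let $K>1$. If $S$ contains a positive number and a negative number, then Factor-$K$-NormPerm$(S)$ and SignPerm$(S)$ are #P-hard. Otherwise, the sign is trivial and the norm has an FPRAS.*

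The algorithm is that of [17], and our contribution is the hardness when $0\notin S$. For rational entries we obtain many-one reductions and a much larger inapproximability factor.

**Theorem 3.** *Let $S$ be a finite set of rationals containing a positive number and a negative number, for instance $S=\{-1,1\}$. For $n\times n$ matrices $B$ with entries in $S$:*

1. *deciding whether $\operatorname{per}B=0$ is $\mathsf{C_=P}$-complete, and deciding whether $\operatorname{per}B>0$ is $\mathsf{PP}$-complete, under polynomial-time many-one reductions;*
2. *for every $\varepsilon>0$, approximating a non-zero $|\operatorname{per}B|$ within a factor $2^{n^{1-\varepsilon}}$ is #P-hard.*

### 1.2 Consequences for other entry sets and for hafnians

In Section 7 we extend the classification of Theorem 2 to every finite set of algebraic numbers whose convex hull contains $0$. We also prove its hardness part for hafnians.

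We do not classify the remaining complex sets, namely those that omit $0$ and have all pairwise angles at most $\pi/2$. All of our results concern the worst case.

## 2 Proof outline

After scaling, we work with the two entries $1$ and $z=b/a$. We reduce from approximating $\operatorname{per}W$ for a matrix $W$ with entries in $\{-1,0,1\}$.

### 2.1 Sparse perturbations of a rank-one matrix

All rows of our matrices except the last are obtained from a rank-one matrix by changing the entries on the edges of a sparse bipartite graph $G$. By the rook expansion [18], the cofactor of column $j$ in the last row is a linear functional of the matching polynomial of $G-j$. We can therefore use disjoint components of $G$ as gadgets. All cofactors are almost equal, so the useful information lies in their exponentially small differences.

### 2.2 Encoding the instance in a difference of cofactors

In Section 4 we construct a graph with two columns $v^+$ and $v^-$ such that deleting one or the other gives matching polynomials that differ in a single coefficient. The difference is a known multiple of $\operatorname{per}W$. Exchanging the last-row entries in these two columns thus changes our permanent by a tiny multiple of $\operatorname{per}W$.

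The construction uses the gadget of Cai, Fürer and Immerman [6]. Dawar and Wilsenach [9] used that gadget to separate numbers of perfect matchings, and Curticapean [8] used it in #P-hardness proofs. Curticapean [7] also expressed a signed count of perfect matchings as the difference of two unsigned counts. Here we need, in addition, that matchings of all other sizes cancel exactly.

### 2.3 The reductions

An approximation algorithm can only see this tiny change if the permanent is already almost zero. When $z$ is a negative rational, a symmetric choice of the last row makes it exactly zero, and Theorem 3 follows.

In general we cancel the permanent approximately. We add gadgets that move it in steps of geometrically decreasing size, and we use them greedily, from coarse to fine. Such greedy expansions were used to implement edge weights to exponential precision by Goldberg and Jerrum [15] and, for complex weights, by Galanis, Goldberg and Herrera-Poyatos [12]. Searching for a zero with an approximation oracle also appears in [2, 4, 14, 15].

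In our setting the gadgets interact with the instance, so we know their steps only up to a factor $1+o(1)$. We let the oracle choose every digit of the expansion, which makes this rough knowledge sufficient.

## 3 Preliminaries

Fix an algebraic number $z$ with $\operatorname{Re}z<0$, and put
$$c_1=z-1,\qquad c_2=1/z-1=-c_1/z .$$
Note that $|c_1|>1$. If $z$ is real, let $\mathbb F=\mathbb R$ and $T=\{1\}$. Otherwise let $\mathbb F=\mathbb C$ and $T=\{1,2\}$. In the second case neither $z$ nor $z^2$ is real. Hence, in both cases,
$$(c_\tau)_{\tau\in T}\ \text{ and }\ (c_\tau^2)_{\tau\in T}\ \text{ are bases of }\mathbb F\text{ over }\mathbb R. \tag{1}$$

### 3.1 Matching polynomials and permanents

Our graphs are bipartite, and we call the vertices on the two sides *rows* and *columns*. Each column $j$ has a *type* $\tau(j)\in T$, and every edge at $j$ has weight $c_{\tau(j)}$. The weight of a matching is the product of its edge weights. Let $r_k(G)$ be the total weight of the $k$-edge matchings of $G$, and let
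$$M(G)=\sum_{k\ge0}r_k(G)\,s^k .$$
This polynomial is multiplicative over disjoint unions and is unaffected by isolated vertices.

Define a linear functional on polynomials in $s$ of degree at most $N$ by
$$\Lambda_N(s^k)=\frac{(N-k)!}{N!}.$$
Whenever the degrees are in range, we have
$$\Lambda_N(s^\nu f)=\Lambda_N(s^\nu)\,\Lambda_{N-\nu}(f),\qquad \Lambda_N(s^k)\le (e/N)^k . \tag{2}$$
The inequality holds because the geometric mean of $N,N-1,\dots,N-k+1$ is at least $(N!)^{1/N}\ge N/e$.

Let $G$ have $N$ rows and $N+1$ columns, and let $X$ be a set of columns. Add a last row adjacent to exactly the columns in $X$. We define an $(N+1)\times(N+1)$ matrix $B(G,X)$ from the resulting graph:

- a column of type 1 has entry $z$ on its edges and entry $1$ elsewhere;
- a column of type 2 has entry $1$ on its edges and entry $z$ elsewhere.

Let $n_2$ be the number of columns of type 2, and define
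$$P_j=\Lambda_N\big(M(G-j)\big),\qquad F(X)=\sum_jP_j+\sum_{j\in X}c_{\tau(j)}P_j , \tag{3}$$
where the first sum is over all columns.

**Lemma 4.** *We have $\operatorname{per}B(G,X)=z^{n_2}\,N!\,F(X)$.*

*Proof.* Divide each column of type 2 by $z$. Column $j$ then has entry $1+c_{\tau(j)}$ on its edges and entry $1$ elsewhere. Expand along the last row. In the cofactor of column $j$, multiply out the product for each permutation. A $k$-edge matching of $G-j$ is contained in $(N-k)!$ permutations, so this cofactor equals $\sum_k r_k(G-j)(N-k)!=N!\,P_j$. ∎

The next estimates are of a standard kind, see for example [13]. Let $\kappa=\max_{\tau\in T}|c_\tau|$, and let $\operatorname{wt}(G)$ be the sum of the edge weights of $G$.

**Lemma 5.** *Let $G$ be a graph with edge set $E$ and maximum degree $\Delta$, such that $\deg M(G)\le N$.*

1. *If $|E|\le N/(10\kappa)$, then $|\Lambda_N(M(G))-1|\le1/2$.*
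2. *If $|E|\le C_0N$ for a constant $C_0$, then $\Lambda_N(M(G))=\exp(\operatorname{wt}(G)/N)+o(1)$ as $N\to\infty$ and $\Delta/N\to0$, uniformly in $G$.*

*Proof.* By (2),
$$|r_k(G)\Lambda_N(s^k)|\le\frac{(e\kappa|E|/N)^k}{k!}. \tag{4}$$
Summing over $k\ge1$ gives Item 1, since $\exp(e/10)-1<1/2$.

For Item 2, note that $\operatorname{wt}(G)^k$ is a sum over all ordered $k$-tuples of edges, and $k!\,r_k(G)$ is the same sum restricted to tuples of pairwise disjoint edges. At most $k^2\Delta|E|^{k-1}$ tuples are excluded. Also $N^k\Lambda_N(s^k)\to1$ for fixed $k$. So, for every fixed $k$,
$$r_k(G)\Lambda_N(s^k)-\frac{(\operatorname{wt}(G)/N)^k}{k!}\longrightarrow0$$
uniformly in $G$. Both terms have norm at most $(e\kappa C_0)^k/k!$, which is summable in $k$. The result follows. ∎

### 3.2 Permanents with entries $-1$, $0$ and $1$

Recall that $\mathsf{GapP}$ consists of the differences of two #P functions. The classes $\mathsf{C_=P}$ and $\mathsf{PP}$ consist of the languages $\{x:f(x)=0\}$ and $\{x:f(x)>0\}$, respectively, for $f\in\mathsf{GapP}$ [11]. The following is a well-known form of Valiant's theorem.

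**Lemma 6.** *For every $f\in\mathsf{GapP}$ there is a polynomial-time algorithm that, on input $x$, computes a matrix $W$ with entries in $\{-1,0,1\}$ and a positive integer $J$ such that $\operatorname{per}W=J f(x)$.*

*Proof.* The parsimonious Cook–Levin reduction gives a 3-CNF formula with a distinguished variable $\xi$, such that $f(x)$ is the number of satisfying assignments with $\xi$ false minus the number with $\xi$ true.

For a formula with $k$ clauses, Ben-Dor and Halevi [5] construct a digraph with bounded integer weights. It consists of clause gadgets, together with a "true" cycle and a "false" cycle through a vertex for each variable. Group its cycle covers by the set of arcs that they use outside the clause gadgets. Their analysis shows that the group corresponding to a satisfying assignment has total weight $12^k$, and that every other group has total weight $0$.

Negate the weight of the first arc on the true cycle of $\xi$. The permanent of the weighted adjacency matrix becomes $12^kf(x)$. Finally, replace each arc of non-zero integer weight $w$ by $|w|$ paths of length two, each of weight $\operatorname{sgn}(w)$, and put a loop of weight $1$ on each new vertex. This preserves the permanent. ∎

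The search in the next lemma is a variant of those in [1, 2, 19]. We include it because our oracles are unreliable at zero.

**Lemma 7.** *For every $K>1$, the problems Factor-$K$-NormPerm$(\{-1,0,1\})$ and SignPerm$(\{-1,0,1\})$ are #P-hard.*

*Proof.* By increasing $K$, we may assume that it is an integer. Let $f\in\#\mathsf P$ and $Q=2K^2$. For an integer $t$ in binary, the function $\psi(x,t)=Q(f(x)-t)+1$ is in $\mathsf{GapP}$ and never vanishes. By Lemma 6, the oracles give its sign or a factor-$K$ approximation of its norm.

The sign tells us whether $f(x)\ge t$, so binary search finds $f(x)$.

With the norm oracle, start from $t=0$ and maintain $t\le f(x)$. Given an approximation $\hat\psi$ of $\psi(x,t)$, put $d=\lceil(\hat\psi/K-1)/Q\rceil$. Then $d\le f(x)-t$. If $f(x)>t$, we also have
$$d\ge\frac{f(x)-t}{K^2}-\frac1Q\ge\frac{f(x)-t}{2K^2}>0 .$$
So we stop if $d\le0$, and otherwise we increase $t$ by $d$. After polynomially many steps we have $t=f(x)$. ∎

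## 4 A parity gadget for the matching polynomial

Let $W$ be an $m\times m$ matrix with entries in $\{-1,0,1\}$, where $m\ge2$. We define a graph $G_W$, all of whose columns have type 1.

The columns come in pairs $p=\{p^+,p^-\}$. The pairs are $y_0,\dots,y_{m-2}$ and $q_1,\dots,q_m$, and we also write $y_{m-1}$ for $q_m$. There are two kinds of rows.

- For each $k\in\{1,\dots,m-1\}$ and each triple of signs with $\epsilon_1\epsilon_2\epsilon_3=+1$, there is a row adjacent to $y_{k-1}^{\epsilon_1}$, $q_k^{\epsilon_2}$ and $y_k^{\epsilon_3}$. These four rows form *block $k$*.
- For each $i\in\{1,\dots,m\}$ there is an *input row*. It is adjacent to $q_j^+$ when $W_{ij}=1$, and to $q_j^-$ when $W_{ij}=-1$.

The graph has $5m-4$ rows and $4m-2$ columns. It has $12(m-1)$ edges in the blocks and one further edge for each non-zero entry of $W$. We write $v^\pm=y_0^\pm$.

**Lemma 8.** *We have*
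$$M(G_W-v^-)-M(G_W-v^+)=2^{m-1}(c_1s)^{4m-3}\operatorname{per}W .$$

*Proof.* Put $t=c_1s$. Regard the columns as commuting variables whose squares are zero. Let $\operatorname{ev}$ be the $\mathbb C[s]$-linear map that sends every square-free monomial in these variables to $1$. Define
$$\Pi=\prod_{\text{rows }r}\Big(1+t\sum_{j\sim r}j\Big).$$
The non-zero terms in the expansion of $\Pi$ are the matchings of $G_W$. Multiplication by a column $v$ kills the matchings that use $v$, so $M(G_W-v)=\operatorname{ev}(v\,\Pi)$.

For a pair $p$, put $\pi_p=p^++p^-$ and $\delta_p=p^+-p^-$. We use three facts.

1. We have $\pi_p\delta_p=0$.
2. If $H$ does not involve $p$, then $\operatorname{ev}(\delta_p^2H)=-2\operatorname{ev}(H)$. This is because $\delta_p^2=-2p^+p^-$.
3. The map $\operatorname{ev}$ vanishes on expressions that are odd in $\delta_p$. This is because exchanging $p^+$ and $p^-$ preserves $\operatorname{ev}$, fixes $\pi_p$ and negates $\delta_p$.

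The contribution of block $k$ to $\Pi$ is
$$\Pi_k=\prod_{\epsilon_1\epsilon_2\epsilon_3=1}(x_0+\epsilon_1x_1+\epsilon_2x_2+\epsilon_3x_3)=\sum_ix_i^4-2\sum_{i<j}x_i^2x_j^2+8x_0x_1x_2x_3,$$
where
$$x_0=1+\tfrac t2(\pi_{y_{k-1}}+\pi_{q_k}+\pi_{y_k}),\qquad (x_1,x_2,x_3)=\tfrac t2(\delta_{y_{k-1}},\delta_{q_k},\delta_{y_k}).$$
The part of $\Pi_k$ that is odd in $\delta_{y_{k-1}}$ is $8x_0x_1x_2x_3$. By Fact 1, this equals $t^3\delta_{y_{k-1}}\delta_{q_k}\delta_{y_k}$. Facts 2 and 3 then give, for every $H$ that does not involve $y_{k-1}$,
$$\operatorname{ev}(\delta_{y_{k-1}}\Pi_kH)=-2t^3\operatorname{ev}(\delta_{q_k}\delta_{y_k}H).$$
Applying this for $k=1,\dots,m-1$ in turn, we obtain
$$\operatorname{ev}(\delta_{y_0}\Pi)=(-2t^3)^{m-1}\operatorname{ev}\bigg(\prod_{j=1}^m\delta_{q_j}\prod_{i=1}^m\Big(1+\frac t2\sum_{j=1}^m\big(|W_{ij}|\pi_{q_j}+W_{ij}\delta_{q_j}\big)\Big)\bigg).$$

The terms containing some $\pi_{q_j}$ vanish by Fact 1. By Fact 3, the $m$ input rows must supply each of $\delta_{q_1},\dots,\delta_{q_m}$ an odd number of times, and hence exactly once. These terms sum to $(t/2)^m\operatorname{per}(W)\prod_j\delta_{q_j}$. By Fact 2,
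$$\operatorname{ev}(\delta_{y_0}\Pi)=(-2t^3)^{m-1}(-t)^m\operatorname{per}W=-2^{m-1}t^{4m-3}\operatorname{per}W .$$
The left-hand side is $M(G_W-v^+)-M(G_W-v^-)$. ∎

## 5 Cancelling the permanent to exponential precision

In this section we embed $G_W$ in a larger graph $G$. We then use an approximation oracle to find a set $X$ for which $F(X)$ is exponentially small.

### 5.1 The construction

If $z$ is real, put $\alpha_1=1/(1-z)$. Otherwise put
$$\alpha_1=\frac1{|1-z|^2},\qquad\alpha_2=\frac{|z|^2}{|1-z|^2}.$$
In both cases,
$$\alpha_\tau>0,\qquad\sum_{\tau\in T}\alpha_\tau<1,\qquad1+\sum_{\tau\in T}\alpha_\tau c_\tau=0 . \tag{5}$$
For non-real $z$, the last two statements follow from $|1-z|^2=1+|z|^2-z-\bar z$ and $\operatorname{Re}z<0$. Fix a constant $\gamma>0$ such that $\gamma<\alpha_\tau$ for each $\tau$ and $\sum_\tau(\alpha_\tau+\gamma)<1$.

Let $C$ be a positive integer constant, to be chosen in Section 5.3, and set
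$$u=m^2,\qquad N=u^2,\qquad g=Cu,\qquad L=8m .$$
We assume that $m$ is sufficiently large in terms of the constants. Asymptotic notation refers to $m\to\infty$ with the constants fixed, and is uniform in $W$ and in all indices.

For $\ell,w\ge0$ and $\tau\in T$, the graph $D(\ell,w,\tau)$ has $2g$ columns of type $\tau$, which we call its *dial columns*. Its other vertices are as follows.

- If $\ell=0$, there are $w$ rows, each adjacent to all the dial columns.
- If $\ell\ge1$, there is a path on $\ell$ vertices. Its first vertex is a row adjacent to all the dial columns, and its last vertex has $w$ additional leaves. Every column that is not a dial column has type 1.

Each *level* $i\in\{1,\dots,L\}$ has the form $2\ell+1$ or $2\ell+2$ with $0\le\ell<4m$. Let $w_i=u$ in the first case and $w_i=1$ in the second. Put
$$D^+_{i,\tau}=D(\ell,w_i,\tau),\qquad D^-_{i,\tau}=D(\ell,0,\tau).$$

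Take the disjoint union of $G_W$ and all the graphs $D^\pm_{i,\tau}$. It has $O(m^3)=o(N)$ vertices. Pad it with isolated vertices to obtain a graph $G$ with $N$ rows and $N+1$ columns. Assign types to the padding columns so that, for each $\tau\in T$, at least $(\alpha_\tau+\gamma)N$ of them have type $\tau$.

The maximum degree of $G$ is $O(u)=o(N)$. Each graph $D^+_{1,\tau}$ has $2CN$ edges, and the rest of $G$ has $O(m^3)$ edges. Define the non-zero constant
$$\zeta=\exp\Big(2C\sum_{\tau\in T}c_\tau\Big)\in\mathbb F .$$
Let $G'$ be a subgraph of $G$ that misses only $O(m^3)$ edges, and let $0\le\nu\le4m$. By (2) and Lemma 5,
$$\Lambda_N\big(s^\nu M(G')\big)=\Lambda_N(s^\nu)\,\zeta\,(1+o(1)). \tag{6}$$
In particular, $P_j=\zeta(1+o(1))$ for every column $j$.

The *initial set* $X_0$ consists of the column $v^+$, half of the dial columns of each $D^\pm_{i,\tau}$, and $\lceil\alpha_\tau N\rceil$ padding columns of each type $\tau$. By (3) and (5),
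$$F(X_0)=\zeta\Big(N+N\sum_\tau\alpha_\tau c_\tau+o(N)\Big)=o(N). \tag{7}$$

### 5.2 The steps at each level

We modify $X$ once at each of the levels $0,1,\dots,L$, by an integer vector $d=(d_\tau)_{\tau\in T}$.

- At level $0$, we change the number of padding columns of type $\tau$ in $X$ by $d_\tau$. This is possible for $|d_\tau|\le\gamma N-1$.
- At level $i\ge1$, we change the number of dial columns of $D^+_{i,\tau}$ in $X$ by $d_\tau$, and that of $D^-_{i,\tau}$ by $-d_\tau$. This is possible for $|d_\tau|\le g$.

Let $P^\pm_{i,\tau}$ be the common value of $P_j$ on the dial columns of $D^\pm_{i,\tau}$. By (3), the modification at level $i$ changes $F(X)$ by exactly $\sum_\tau d_\tau\lambda_{i,\tau}$, where
$$\lambda_{0,\tau}=c_\tau\Lambda_N(M(G)),\qquad\lambda_{i,\tau}=c_\tau(P^+_{i,\tau}-P^-_{i,\tau})\quad(i\ge1).$$
These numbers lie in $\mathbb F$ and do not depend on $X$. Define the *scales*
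$$\sigma_0=|\zeta|,\qquad\sigma_i=w_i\,|c_1|^\ell\,\Lambda_N(s^{\ell+1})\,|\zeta|\quad\text{for }i\in\{2\ell+1,2\ell+2\}.$$

**Lemma 9.** *There is a constant $A\ge1$, depending only on $z$, such that the following hold for all sufficiently large $m$ and all levels $i\in\{0,\dots,L\}$.*

1. *For each $\tau\in T$, we have $\sigma_i/A\le|\lambda_{i,\tau}|\le A\sigma_i$.*
2. *Every $y\in\mathbb F$ can be written as $\sum_\tau t_\tau\lambda_{i,\tau}$, with real $t_\tau$ satisfying $|t_\tau|\le A|y|/\sigma_i$.*
3. *If $i\ge1$, then $\sigma_{i-1}\le u\sigma_i$.*

*Proof.* Let $i\ge1$ and $w=w_i$. We claim that
$$P^+_{i,\tau}-P^-_{i,\tau}=-c_\tau w(-c_1)^\ell\,\Lambda_N\big(s^{\ell+1}M(G')\big) \tag{8}$$
for a subgraph $G'$ of $G$ that misses only $O(u)$ edges.

Suppose first that $\ell=0$. The dial columns of $D^-_{i,\tau}$ are isolated, so $P^-_{i,\tau}=\Lambda_N(M(G))$. Let $j$ be a dial column of $D^+_{i,\tau}$ and let $r$ be one of its $w$ neighbours. These neighbours are interchangeable, so
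$$M(G)=M(G-j)+c_\tau ws\,M(G-j-r).$$
This gives (8) with $G'=G-j-r$.

Now suppose that $\ell\ge1$, and put $t=c_1s$. Let $\phi_k$ be the matching polynomial of a path on $k$ vertices with edge weights $c_1$. Thus $\phi_{-1}=0$, $\phi_0=1$ and $\phi_k=\phi_{k-1}+t\phi_{k-2}$. Induction gives the Cassini identity
$$\phi_{\ell-1}^2-\phi_\ell\phi_{\ell-2}=(-t)^{\ell-1}.$$
If $D(\ell,w,\tau)$ is given $k$ dial columns, its matching polynomial is $U_w+kV_w$, where
$$U_w=\phi_\ell+wt\phi_{\ell-1},\qquad V_w=c_\tau s(\phi_{\ell-1}+wt\phi_{\ell-2}).$$
Let $G'$ be obtained from $G$ by deleting $D^+_{i,\tau}$ and $D^-_{i,\tau}$. With $k=2g$, the difference $P^+_{i,\tau}-P^-_{i,\tau}$ is the value of $\Lambda_N$ on $M(G')$ times
$$
\begin{aligned}
&(U_w+(k-1)V_w)(U_0+kV_0)-(U_w+kV_w)(U_0+(k-1)V_0)\\
&\qquad=U_wV_0-V_wU_0=c_\tau swt\,(\phi_{\ell-1}^2-\phi_\ell\phi_{\ell-2})=-c_\tau ws(-t)^\ell .
\end{aligned}
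$$
This proves (8).

By (6) and (8), there are $\omega_i\in\mathbb F$ with $|\omega_i|=1$, independent of $\tau$, such that
$$\lambda_{0,\tau}=\sigma_0\omega_0(c_\tau+o(1)),\qquad\lambda_{i,\tau}=\sigma_i\omega_i(c_\tau^2+o(1))\quad(i\ge1).$$
Items 1 and 2 now follow from (1). The constant $A$ is determined by the two bases in (1). Only the threshold for $m$ depends on $C$.

For Item 3, we have $\sigma_0=u\sigma_1$ and $\sigma_{2\ell+1}=u\sigma_{2\ell+2}$. Since $|c_1|>1$, we also have
$$\frac{\sigma_{2\ell+2}}{\sigma_{2\ell+3}}=\frac{N-\ell-1}{u|c_1|}\le u .\qquad ∎$$

### 5.3 Choosing the digits with an oracle

**Lemma 10.** *Suppose that we have an oracle for Factor-$K$-NormPerm$(\{a,az\})$, or an oracle for Distance-$\rho$-ArgPerm$(\{a,az\})$ with $\rho<\pi/4$, where $a\ne0$. There are constants $C$ and $R$ such that, for all sufficiently large $m$, we can compute in polynomial time a set $X$ with*
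$$v^+\in X,\qquad v^-\notin X,\qquad|F(X)|\le R\sigma_L .$$

*Proof.* We query the matrices $aB(G,X)$. By Lemma 4, their permanents equal $F(X)$ times a non-zero factor that does not depend on $X$. This factor does not affect the comparisons below, so we regard the oracle as approximating $F(X)$.

We first describe what happens at a single level $i$. Let $y$ be the current value of $F$, and write $f(d)=y+\sum_\tau d_\tau\lambda_{i,\tau}$. Let $\mathbf e$ be the vector with $\mathbf e_1=1$ and any other coordinate zero. Apply Item 2 of Lemma 9 to $-y$ and round the coefficients. This gives an integer vector $d^*$ with
$$|d^*_\tau|\le A|y|/\sigma_i+1,\qquad|f(d^*)|\le A\sigma_i .$$
We will define a constant integer $h\ge1$. For now, assume that the modification at level $i$ is possible for every $d$ with
$$|d_\tau|\le A|y|/\sigma_i+1+h\qquad(\tau\in T). \tag{9}$$
We show how to find $d$ with $|f(d)|\le R\sigma_i$. The algorithm examines all possible vectors $d$, of which there are $O(N^2)$.

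**Case I: the norm oracle.** Take $h=1$, and choose a vector $d$ for which the oracle's answer is smallest. At least one of $d^*$ and $d^*+\mathbf e$ satisfies $0<|f|\le2A\sigma_i$, and the oracle is reliable there. Hence either $f(d)=0$, or $|f(d)|\le2AK^2\sigma_i$. We take $R=2AK^2$.

**Case II: the argument oracle.** Choose a constant $Q>1$ such that
$$\theta:=2\rho+2\arcsin(1/Q)<\pi/2 .$$
Put $h=\lceil QA^2\rceil$ and $\lambda=h\lambda_{i,1}$, so that $QA\sigma_i\le|\lambda|\le hA\sigma_i$. For each $d$ such that $d\pm h\mathbf e$ are both possible, query $f(d)+\lambda$ and $f(d)-\lambda$. We measure distances between angles modulo $2\pi$.

- If $|f(d)|\le|\lambda|/Q$, both queried values are non-zero. Their arguments are within $\arcsin(1/Q)$ of those of $\lambda$ and $-\lambda$, respectively. So the two answers are at distance at least $\pi-\theta$.
- If $|f(d)|\ge Q|\lambda|$, both queried values are again non-zero. Their arguments are within $\arcsin(1/Q)$ of that of $f(d)$. So the two answers are at distance at most $\theta$.

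Since $\theta<\pi-\theta$, a computation with constant precision gives a test that accepts in the first situation and rejects in the second. The vector $d^*$ is accepted. Every accepted $d$ satisfies $|f(d)|<Q|\lambda|\le QhA\sigma_i$. We choose any accepted $d$ and take $R=QhA$.

In both cases, $h$ and $R$ are independent of $C$. We may therefore set
$$C=\lceil AR\rceil+h+1 .$$
Start from $X_0$ and process the levels $0,1,\dots,L$ in order. It remains to check (9).

At level $0$, we have $|y|/\sigma_0=o(N)$ by (7), and the available range is $\gamma N-1$. At level $i\ge1$, the previous level and Item 3 of Lemma 9 give $|y|\le R\sigma_{i-1}\le Ru\sigma_i$. The right-hand side of (9) is then at most $ARu+1+h\le g$.

After level $L$ we have $|F(X)|\le R\sigma_L$. No level changes the membership of $v^+$ or $v^-$. ∎

## 6 Hardness results

We now prove the theorems stated in Section 1.1.

### 6.1 Two entries at an obtuse angle

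*Proof of Theorem 1.* Put $z=b/a$. We reduce from the problems in Lemma 7. Let $W$ be an $m\times m$ matrix with entries in $\{-1,0,1\}$. We may assume that $\operatorname{per}W\ne0$, since otherwise any output is correct. By taking a direct sum with an identity matrix, we may also assume that $m$ exceeds any given constant.

Construct $G$ as in Section 5.1, and use Lemma 10 to find $X$. Let $X'$ be obtained from $X$ by removing $v^+$ and adding $v^-$. Let $G'$ be obtained from $G$ by deleting $G_W$. By (3), Lemma 8 and (6),
$$
\begin{aligned}
F(X')-F(X)&=c_1(P_{v^-}-P_{v^+})\\
&=2^{m-1}c_1^{4m-2}\,\Lambda_N\big(s^{4m-3}M(G')\big)\operatorname{per}W\\
&=\Gamma\,(1+o(1))\operatorname{per}W,
\end{aligned}
$$
where
$$\Gamma=2^{m-1}c_1^{4m-2}\Lambda_N(s^{4m-3})\,\zeta .$$

Since $L=8m$, we have $\sigma_L=|c_1|^{4m-1}\Lambda_N(s^{4m})|\zeta|=o(|\Gamma|)$. Hence $F(X)=o(|\Gamma|)$. As $|\operatorname{per}W|\ge1$, Lemma 4 gives
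$$\operatorname{per}\big(aB(G,X')\big)=a^{N+1}z^{n_2}N!\,\Gamma\,(1+o(1))\operatorname{per}W .$$

The norm and argument of the factor $a^{N+1}z^{n_2}N!\,\Gamma$ can be computed to any constant accuracy in polynomial time. One more call to the norm oracle therefore approximates $|\operatorname{per}W|$ within a factor $2K$. One more call to the argument oracle determines the sign of $\operatorname{per}W$. Both tasks are #P-hard by Lemma 7. ∎

### 6.2 Real entries

*Proof of Theorem 2.* If $S$ contains numbers of both signs, then Theorem 1 applies. An oracle for SignPerm$(S)$ solves Distance-$\rho$-ArgPerm$(S)$ for every $\rho>0$, so the sign problem is also #P-hard.

Otherwise, after negating the matrix if necessary, all entries are non-negative, and so is the permanent. To obtain relative error $\varepsilon$ for an $n\times n$ matrix, round each entry to a rational with relative error at most $\varepsilon/(10n)$ and apply the FPRAS of [17]. ∎

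### 6.3 Rational entries

Here the cancellation is exact and needs no oracle.

*Proof of Theorem 3.* Clearing denominators shows that a positive multiple of $\operatorname{per}B$ is a $\mathsf{GapP}$ function. This gives membership in $\mathsf{C_=P}$ and $\mathsf{PP}$.

For hardness, choose $a>0>b$ in $S$. Write $z=b/a=-k_1/k_2$ with positive integers $k_1,k_2$, and put $k=k_1+k_2$. Let $W$ be an $m\times m$ matrix with entries in $\{-1,0,1\}$, where $m\ge2$. Let $N$ be the least integer such that $k$ divides $N+1$ and
$$N\ge5km+4m+10|c_1|\,k\,|E(G_W)| .$$
Let $G$ consist of $k$ disjoint copies of $G_W$, padded with isolated vertices to $N$ rows and $N+1$ columns. The number of padding columns is divisible by $k$.

Let $X$ contain all columns of $k_2$ of the copies, and a $k_2/k$ fraction of the padding columns. Corresponding columns in different copies have the same value of $P_j$, and so do all padding columns. Since $k_1+k_2z=0$, equation (3) gives $F(X)=0$.

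Form $X'$ by removing $v^+$ from one of the copies in $X$, and adding $v^-$ from one of the other copies. By Lemma 8 and (2),
$$F(X')=2^{m-1}c_1^{4m-2}\Lambda_N(s^{4m-3})\cdot\Lambda_{N-4m+3}\big(M(G_W)^{k-1}\big)\cdot\operatorname{per}W .$$
The middle factor is real, and it lies in $[1/2,3/2]$ by Item 1 of Lemma 5. Also $c_1^{4m-2}>0$. Thus the matrix $B=aB(G,X')$ has entries in $\{a,b\}$ and satisfies
$$\operatorname{per}B=\beta\,\Gamma'\operatorname{per}W,\qquad\tfrac12\le\beta\le\tfrac32, \tag{10}$$
for a positive rational $\Gamma'$ computable in polynomial time. So $\operatorname{per}B$ and $\operatorname{per}W$ have the same sign, and one is zero exactly when the other is. Item 1 follows from Lemma 6.

For Item 2, apply the construction to the direct sum of $r$ copies of $W$. This direct sum has permanent $(\operatorname{per}W)^r$, order $rm$, and at most $rm^2$ non-zero entries. The resulting matrix therefore has order $n=O(rm^2)$. Choose $r$, polynomial in $m$, such that $n^{1-\varepsilon}+1\le r$.

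By (10), an approximation of $|\operatorname{per}B|$ within a factor $2^{n^{1-\varepsilon}}$ gives an approximation of $|\operatorname{per}W|^r$ within a factor $2^r$. Taking an $r$-th root approximates $|\operatorname{per}W|$ within a constant factor, which is #P-hard by Lemma 7. ∎

## 7 Further consequences of our results

### 7.1 Entry sets whose convex hull contains the origin

**Corollary 11.** *Let $S$ be a finite set of algebraic numbers whose convex hull contains $0$. Let $K>1$ and $0<\rho<\pi/4$. If $S$ is contained in a closed ray starting at $0$, then the argument of the permanent is trivial and its norm has an FPRAS. Otherwise, Factor-$K$-NormPerm$(S)$ and Distance-$\rho$-ArgPerm$(S)$ are #P-hard.*

*Proof.* If $S$ lies on a ray, we divide by a unit vector along that ray and use Theorem 2. So suppose that it does not. By Theorem 1, we may also assume that $\operatorname{Re}(x\bar y)\ge0$ for all $x,y\in S$.

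Under this assumption, a convex combination of non-zero elements of $S$ has positive squared norm. Hence $0\in S$. After scaling, $S$ contains $0$, $1$ and a non-zero number $z$ whose argument $\varphi$ satisfies $0<|\varphi|\le\pi/2$. The least $k$ with $k|\varphi|>\pi/2$ satisfies $\operatorname{Re}(z^k)<0$.

View a matrix with entries in $\{1,z^k\}$ as a weighted digraph. Replace each arc of weight $z^k$ by a path of $k$ arcs of weight $z$, and put a loop of weight $1$ on each new vertex. This preserves the permanent and produces a matrix with entries in $\{0,1,z\}$. Now apply Theorem 1 to $\{1,z^k\}$. ∎

### 7.2 Hardness results for the hafnian

The hafnian of a symmetric matrix of even order is the sum, over all partitions of the indices into pairs, of the products of the corresponding entries. The usual reduction from permanents to hafnians uses two zero blocks, so it does not apply to entry sets without $0$. Our construction applies directly.

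**Corollary 12.** *Let $S$ be a finite set of real algebraic numbers containing a positive number and a negative number. For symmetric matrices with entries in $S$ and non-zero hafnian, it is #P-hard to find the sign of the hafnian, and to approximate its norm within any constant factor.*

*Proof.* Here $z$ is real, so all columns have type 1. Take the graph $G$ of Section 5.1, which has $2N+1$ vertices, and let $X$ now be any set of vertices. Add a new vertex adjacent to $X$. Form the symmetric matrix with entry $z$ on the edges of the resulting graph and entry $1$ elsewhere.

A $k$-edge matching on $2N$ vertices is contained in $(2N-2k-1)!!$ pairings. Expanding at the new vertex therefore shows that the hafnian equals $(2N-1)!!\,F(X)$. Here $F$ is defined as in (3), but $j$ ranges over all vertices of $G$, every vertex has coefficient $c_1$, and $\Lambda_N$ is replaced by
$$\Lambda^*_N(s^k)=\prod_{i=1}^k\frac1{2N-2i+1}.$$

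This functional satisfies both statements in (2), and $(2N)^k\Lambda_N^*(s^k)\to1$ for fixed $k$. So Item 2 of Lemma 5 holds with $\exp(\operatorname{wt}(G)/(2N))$, and (6) holds with $\zeta=\exp(Cc_1)$.

At level $0$ we use all $2N-o(N)$ padding vertices, and initially put $\lceil2\alpha_1N\rceil$ of them in $X_0$. Then (7) holds, and the range available at level $0$ is still linear in $N$. Lemma 8 and the polynomial identities behind (8) are unchanged. With the scales defined using $\Lambda_N^*$, Lemma 9 holds with $2u$ in place of $u$ in Item 3. Hence Lemma 10 holds with $C=\lceil2AR\rceil+h+1$. Finally, we still have $\sigma_L=o(|\Gamma|)$, so the proof in Section 6.1 gives the result. ∎
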